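# The Complexity of Verifying Parallel Quantum Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the verification of finite-dimensional parallel quantum programs with shared variables can be automated. The *main results* are the following. (1) Total correctness under all schedulers is decidable up to any relative error for arbitrary quantum predicates, and without error if the precondition is a projector. (2) These two problems and almost-sure termination are Ackermann-complete, even for two components that use only single-qubit gates. (3) If the scheduler sees no measurement outcomes, termination is Tower-complete. (4) Exact total correctness and partial correctness are $\Pi^0_1$-complete, partial correctness cannot be approximated, and fair termination is $\Sigma^0_2$-complete. The *upper bounds* rest on a convergence theorem: after a computable number of steps, every scheduler has secured a fixed fraction of the worst-case expectation of the postcondition. The *lower bounds* use a single qubit as an unbounded memory.

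**Keywords:** quantum programming, shared variables, total correctness, termination, fairness, fast-growing complexity.

## 1. Introduction

A sequential quantum **while**-program over finitely many qubits denotes a single super-operator. Its correctness formulas can be proved in quantum Hoare logic [21], and they can also be checked by linear algebra. Once parallel components share variables, a program has one super-operator for each scheduler, and there may be uncountably many of them.

**Logics for Parallel Quantum Programs**: Ying, Zhou and Li [23] defined the semantics of such programs and gave sound proof rules in the style of Owicki and Gries. They asked for complete proof systems and for automatic verification tools. Since then, Feng and Xu [9] have given relatively complete logics for nondeterministic sequential programs, and Ying [22] has given an Owicki–Gries method for shared-qubit circuits with subspace assertions. A proof system does not by itself tell us whether a proof can be found, or how large it must be.

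**What Is Known about Algorithms?** Almost-sure termination of finite-state probabilistic concurrent programs is a graph problem, with or without fairness [12]. If the scheduler has only partial information, termination under all schedulers is still decidable in exponential time [6]. Much less is known in the quantum case.

- Li, Yu and Ying [15] proved that termination is decidable for *oblivious* schedulers, which see no measurement outcomes. They left the complexity and the fair case open. Fu et al. [11] later stated an exponential time bound.
- Yu and Ying [25] decided termination with certainty for concurrent quantum programs, and asked for a probabilistic analysis.
- The schedulers of [23] may react to measurement outcomes, so they give rise to quantum Markov decision processes [3, 24]. Ying and Ying [24] showed that the *largest* reachability probability of such a process is uncomputable. They related reachability under *all* schedulers to the joint spectral radius problem.
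- Ranking super-martingales [14] give sufficient conditions for termination.

**Aims of the Paper**: We classify the basic verification problems for the finite-dimensional programs of [23]. The results are collected in the following table.

| Problem | Complexity | Theorem |
|---|---|---|
| Almost-sure termination | Ackermann-complete | 4.2 |
| Total correctness, projective precondition | Ackermann-complete | 3.3, 4.2 |
| Total correctness up to a relative error | Ackermann-complete | 3.2, 4.2 |
| Termination, oblivious schedulers | Tower-complete | 5.1 |
| Exact total correctness | $\Pi^0_1$-complete | 6.1 |
| Partial correctness | $\Pi^0_1$-complete, not approximable | 6.1 |
| Fair almost-sure termination | $\Sigma^0_2$-complete | 6.2 |

Total correctness here quantifies over all schedulers, as in [9, 15]. The variant in [23] keeps only maximal outputs, and we show that it cannot even be approximated. Theorem 5.1 refutes the exponential time bound stated in [11].

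**Major Challenges**:

- *No finite abstraction*: A classical finite-state system has finitely many supports, whereas one qubit has a continuum of them. Moreover, the states from which a scheduler can prevent termination do not form a subspace.
- *No stopping rule*: Running a program for $n$ steps gives a lower bound on its termination probability. An algorithm needs to know how far this bound is from the limit.
- *One-sided tests*: A measurement may show that a qubit was not in state $|0\rangle$, but it never certifies that it was. So a program cannot perform a reliable zero test on a number stored in a qubit.

**Technical Contributions of the Paper**:

- The convergence theorem (Theorem 3.1) meets the first two challenges. It starts from the descending chain of finite unions of subspaces introduced in [15]. The new step is that stabilisation of this qualitative chain forces geometric convergence of the quantitative values. For classical partially observable processes, approximability of the corresponding value follows by other means from [7]. We bound the length of the chain by the method of controlled sequences [10].
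- For Ackermann-hardness, the program guesses a run of a counter machine with resets, and the scheduler is made responsible for objecting to illegal decrements. Storing a counter or a word in a qubit is an idea of Ambainis and Watrous [1]. Benedikt et al. [4] combined descending chains with reset machines to classify zeroness of polynomial automata.
- For oblivious schedulers, the upper bound adapts a repetition argument of Lagarias and Wang [13]. The lower bound implements nested counters in the manner of Stockmeyer [20].
- The undecidability results have classical counterparts for probabilistic automata [2, 5, 8]. They show that the hypotheses of our algorithms cannot be dropped.

**Organisation of the Paper**: Section 2 fixes the model. Section 3 proves the convergence theorem and derives the algorithms, and Section 4 proves the matching lower bound. Section 5 treats oblivious schedulers, and Section 6 the undecidable problems. Section 7 lists open questions. The longer proofs are in the Appendices.

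## 2. Parallel Quantum Programs

### 2.1 Syntax and Semantics

**Definition 2.1** (Syntax [23]). Programs are generated by
$$
\begin{aligned}
P::=\ &\mathbf{skip}\mid q:=|0\rangle\mid \bar q:=U[\bar q]\mid P_1;P_2\mid \mathbf{if}\ (\square m\cdot M[\bar q]=m\to P_m)\ \mathbf{fi}\\
&\mid\mathbf{while}\ M[\bar q]=1\ \mathbf{do}\ P\ \mathbf{od}\mid\langle P\rangle\mid P_1\|\cdots\|P_n .
\end{aligned}
$$
The components of a parallel composition may share variables, and they contain no further parallel composition. An atomic region $\langle P\rangle$ contains no loop.

We assume that the state space $\mathcal H$ has finite dimension $d$ and that all matrices have algebraic entries. In one step, one component executes a basic statement, a guard measurement or an atomic region. Only finitely many program texts can remain to be executed. So the operational semantics has the following form.

**Definition 2.2** (Control Graph). A control graph has a finite set $L$ of locations, with an initial location $\ell_0$ and a terminal location $\downarrow$. Each $\ell\neq\ \downarrow$ has a nonempty finite set of *moves* $i$, and each move has finitely many *outcomes* $m$. An outcome has a successor location $\ell im$ and a completely positive map $\mathcal E_{\ell im}$ on $\mathcal H$. Each sum $\sum_m\mathcal E_{\ell im}$ is trace-preserving.

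For a program, the moves are the indices of the unfinished components. Outside a parallel composition the only move is $1$. The outcomes are the results of the measurements made in the step, so an initialisation or a unitary transformation has just one outcome.

A *history* $h$ is a finite path in the graph, and $\mathcal E_h$ is the composition of the maps along it. A *scheduler* $\sigma$ assigns a move to every unfinished history. On input $\rho$, a history compatible with $\sigma$ has probability $\mathrm{tr}\,\mathcal E_h(\rho)$. We put
$$
[\![\ell]\!]_\sigma=\sum\{\mathcal E_h: h\text{ leads from }\ell\text{ to}\downarrow\text{ and is compatible with }\sigma\},\qquad [\![P]\!]_\sigma=[\![\ell_0]\!]_\sigma .
$$
In the terminology of [23], a scheduler is a computation of configuration ensembles, and $[\![P]\!]_\sigma(\rho)$ is its value.

### 2.2 Correctness

A quantum predicate is an operator $A$ with $0\sqsubseteq A\sqsubseteq I$ in the Löwner order. The dual $\mathcal E^*$ of a map $\mathcal E$ is given by $\mathrm{tr}(\mathcal E^*(A)\rho)=\mathrm{tr}(A\mathcal E(\rho))$.

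**Definition 2.3** (Total and Partial Correctness). With $\sigma$ ranging over all schedulers and $\rho$ over all density operators,
$$
\begin{aligned}
\models_{tot}\{A\}P\{B\}&\iff \mathrm{tr}(A\rho)\le \mathrm{tr}(B[\![P]\!]_\sigma(\rho)),\\
\models_{par}\{A\}P\{B\}&\iff \mathrm{tr}(A\rho)\le \mathrm{tr}(B[\![P]\!]_\sigma(\rho))+\mathrm{tr}\,\rho-\mathrm{tr}\,[\![P]\!]_\sigma(\rho).
\end{aligned}
$$
We say that $P$ *terminates* (almost surely) if $\models_{tot}\{I\}P\{I\}$.

**Definition 2.4** (Approximate Correctness). The input is a triple $\{A\}P\{B\}$ and a rational $\epsilon\in(0,1)$. An algorithm must answer *yes* if $\{A\}P\{B\}$ is valid, and *no* if $\{(1-\epsilon)A\}P\{B\}$ is invalid. Otherwise it may give either answer.

**Remark 2.1.** In [23], the set of outputs for an input $\rho$ is closed under increasing limits, and only its maximal elements are tested. This does not change partial correctness, because that inequality passes to limits and to smaller outputs. It does weaken total correctness. We write $\models_{max}$ for this weaker notion.

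We will use the following fact several times.

**Lemma 2.1.** If $Y$ is a predicate, $\Pi$ is a projector and $\mathrm{tr}(Y\Pi)=0$, then $Y\sqsubseteq I-\Pi$.

*Proof.* The hypothesis gives $Y^{1/2}\Pi=0$. Hence $Y=(I-\Pi)Y(I-\Pi)\sqsubseteq I-\Pi$. ∎

### 2.3 Fast-Growing Complexity Classes

We follow [18]. Let $F_0(x)=x+1$ and $F_{j+1}(x)=F_j^{x+1}(x)$, where the superscript denotes iteration.

- **Tower** consists of the problems decidable in time $F_3(e(n))$ for some elementary function $e$. Hardness refers to elementary reductions.
- **Ackermann** consists of the problems decidable in time $F_{p(n)}(p(n))$ for some primitive recursive function $p$. Hardness refers to primitive recursive reductions.

Both classes are closed under complement. A Tower-hard problem has no elementary algorithm, and an Ackermann-hard problem has no primitive recursive algorithm.

Building the control graph of a program takes elementary time. So does exact linear algebra over the algebraic numbers, including the computation and comparison of eigenvalues.

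## 3. Deciding Total Correctness

In this section we fix a control graph and a postcondition $B$. The variable $\rho$ ranges over all positive operators. Define
$$
w(\ell,\rho)=\inf_\sigma\ \mathrm{tr}(B[\![\ell]\!]_\sigma(\rho)).
$$
Then $\models_{tot}\{A\}P\{B\}$ holds if and only if $\mathrm{tr}(A\rho)\le w(\ell_0,\rho)$ for all $\rho$.

**Example 3.1.** Let $P\equiv q:=H[q]\ \|\ q:=X[q]$ and $B=|0\rangle\langle0|$. The two interleavings give
$$w(\ell_0,\rho)=\min\{\langle+|\rho|+\rangle,\ \langle-|\rho|-\rangle\}.$$
This function vanishes at $|+\rangle$ and at $|-\rangle$, but equals $1/2$ at their superposition $|0\rangle$. So no single predicate represents $w$.

### 3.1 Finite-Horizon Preconditions

Define finite sets of predicates by $\mathcal W_n(\downarrow)=\{B\}$ for all $n$ and, for $\ell\ne\ \downarrow$,
$$
\mathcal W_0(\ell)=\{0\},\qquad
\mathcal W_{n+1}(\ell)=\Big\{\sum_m\mathcal E_{\ell im}^*(W_m):\ i\text{ a move at }\ell,\ W_m\in\mathcal W_n(\ell im)\Big\}.
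$$
By induction, the members of $\mathcal W_n(\ell)$ are the sums $\sum_h\mathcal E_h^*(B)$ over the terminating histories of length at most $n$ that are compatible with one scheduler. Put
$$w_n(\ell,\rho)=\min_{W\in\mathcal W_n(\ell)}\mathrm{tr}(W\rho).$$
Then $w_n\le w_{n+1}\le w$. Moreover $w_{n+1}=\Phi w_n$, where
$$
(\Phi f)(\downarrow,\rho)=\mathrm{tr}(B\rho),\qquad
(\Phi f)(\ell,\rho)=\min_i\sum_m f(\ell im,\mathcal E_{\ell im}(\rho))\quad(\ell\ne\ \downarrow).
$$

**Lemma 3.1.** We have $w=\lim_n w_n$ and $\Phi w=w$. For each $(\ell,\rho)$, some scheduler attains $w(\ell,\rho)$.

*Proof.* Let $w'=\lim_n w_n$. Then $w'\le w$. Since the minimum and the sum in $\Phi$ are finite, $\Phi w'=w'$.

Fix $(\ell,\rho)$. After a history $h$ from $\ell$ to $\ell_h$, let $\sigma$ choose a move that attains the minimum in $(\Phi w')(\ell_h,\mathcal E_h(\rho))$. Unfolding $n$ times gives
$$w'(\ell,\rho)=\sum_h w'(\ell_h,\mathcal E_h(\rho)),$$
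where $h$ ranges over the compatible histories that have length $n$ or terminate earlier. Drop the unfinished histories and let $n\to\infty$. This yields $w'(\ell,\rho)\ge\mathrm{tr}(B[\![\ell]\!]_\sigma(\rho))\ge w(\ell,\rho)$. ∎

### 3.2 Stabilisation of the Zero Sets

Let $Z_n=\{(\ell,\rho):w_n(\ell,\rho)=0\}$. These sets decrease with $n$, and their part at $\downarrow$ is constant. For $\ell\neq\ \downarrow$,
$$
(\ell,\rho)\in Z_{n+1}\iff\exists i\ \forall m:\ (\ell im,\mathcal E_{\ell im}(\rho))\in Z_n. \tag{1}
$$
Let $\mathcal K_n$ be the finite set of pairs $(\ell,V)$ such that $V$ is maximal among the nonzero kernels of members of $\mathcal W_n(\ell)$. For $\rho\neq0$, the pair $(\ell,\rho)$ lies in $Z_n$ if and only if $\mathrm{supp}\,\rho\subseteq V$ for some $(\ell,V)\in\mathcal K_n$. Thus $Z_n$ and $\mathcal K_n$ determine each other, and the equality $Z_n=Z_{n+1}$ can be tested.

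**Lemma 3.2** (Stabilisation). Let $s\ge2$ bound the number of locations, the number of moves at a location and the number of outcomes of a move. There is a least $N$ with $Z_N=Z_{N+1}$, and $N\le F_{d+3}(s)$. The function $w$ vanishes on $Z_N$.

*Proof.* See Appendix A. ∎

### 3.3 The Convergence Theorem

Let $\delta\in(0,1]$ be the least nonzero eigenvalue of any predicate in $\bigcup_\ell\mathcal W_N(\ell)$. If there is none, let $\delta=1$.

**Lemma 3.3.** Let $W\in\mathcal W_N(\ell)$, and let $\Pi$ be the projector onto $\ker W$. There is a scheduler $\sigma$ such that
$$[\![\ell]\!]_\sigma^*(B)\ \sqsubseteq\ I-\Pi\ \sqsubseteq\ W/\delta .$$
Consequently, $w_N\ge\delta w$.

*Proof.* Since $\mathrm{tr}(W\Pi)=0$, we have $(\ell,\Pi)\in Z_N$. So $w(\ell,\Pi)=0$ by Lemma 3.2. By Lemma 3.1, some $\sigma$ attains this value. The predicate $Y=[\![\ell]\!]^*_\sigma(B)$ then satisfies $\mathrm{tr}(Y\Pi)=0$, and Lemma 2.1 gives the first inequality. The second follows from the choice of $\delta$.

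For every $\rho$ we now have $\delta w(\ell,\rho)\le\delta\,\mathrm{tr}(Y\rho)\le\mathrm{tr}(W\rho)$. Take the minimum over $W$. ∎

**Theorem 3.1** (Convergence). For all $k\geq0$, all $\ell$ and all $\rho$,
$$
\big(1-(1-\delta)^k\big)\,w(\ell,\rho)\ \le\ w_{kN}(\ell,\rho)\ \le\ w(\ell,\rho).
$$

*Proof.* The operator $\Phi$ is monotone. It is also concave, being a pointwise minimum of affine maps. Hence $\Phi^N$ is monotone and concave.

Put $\lambda_k=1-(1-\delta)^k$. We show $w_{kN}\ge\lambda_kw$ by induction on $k$. The case $k=0$ is trivial. All of $w_0$, $w_{kN}$ and $w$ agree at $\downarrow$, and $w_0$ vanishes elsewhere. So the induction hypothesis gives
$$w_{kN}\ge\lambda_kw+(1-\lambda_k)w_0 .$$
Apply $\Phi^N$, and use Lemmas 3.1 and 3.3:
$$
w_{(k+1)N}\ \ge\ \lambda_kw+(1-\lambda_k)w_N\ \ge\ \big(\lambda_k+(1-\lambda_k)\delta\big)w\ =\ \lambda_{k+1}w.\qquad∎
$$

The theorem does not assume that the program terminates. Its error bound is relative and is uniform in the input state.

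### 3.4 Decision Procedures

**Theorem 3.2** (Approximate Total Correctness). Approximate total correctness can be decided in time elementary in $N$ and the size of the input. Within the same time, $w(\ell_0,\rho)$ can be computed with relative error $\epsilon$ for a given $\rho$. In particular, these tasks take Ackermannian time, and primitive recursive time for each fixed $d$.

*Proof.* Compute $\mathcal W_0,\mathcal W_1,\dots$ until $\mathcal K_n=\mathcal K_{n+1}$. This yields $N$ and $\delta$. Let $k=\lceil1/(\delta\epsilon)\rceil$, so that $(1-\delta)^k\le\epsilon$. By Theorem 3.1,
$$(1-\epsilon)w\le w_{kN}\le w .$$
Answer *yes* if and only if $(1-\epsilon)A\sqsubseteq W$ for all $W\in\mathcal W_{kN}(\ell_0)$. If $\{A\}P\{B\}$ is valid, the left inequality shows that the answer is *yes*. If the answer is *yes*, the right inequality shows that $\{(1-\epsilon)A\}P\{B\}$ is valid.

The sets $\mathcal W_n$ are computable in time elementary in $n$ and the input size. The nonzero algebraic number $\delta$ is therefore computed in time elementary in $N$ and the input size, which gives an elementary bound on $1/\delta$ and on $k$. Lemma 3.2 bounds $N$. ∎

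Now let the precondition $A$ be a projector. Let $R_\ell$ be the span of the supports of $\mathcal E_h(A)$ over all histories $h$ from $\ell_0$ to $\ell$. These spaces are obtained by propagating supports along the edges of the graph, and the propagation stabilises within $d|L|$ rounds. The next theorem extends the criterion of [15] to schedulers that see outcomes.

**Theorem 3.3** (Projective Preconditions). Let $A$ be a projector, and let $\mathcal W_N$ and $\delta$ be computed for the postcondition $I$. Then $\models_{tot}\{A\}P\{B\}$ holds if and only if

1. $R_\downarrow\subseteq\ker(I-B)$, and
2. $R_\ell\perp\ker W$ for all $\ell$ and all $W\in\mathcal W_N(\ell)$.

This can be decided in time elementary in $N$ and the size of the input. When it holds, the expected number of steps from any state supported in the range of $A$ is at most $N/\delta$, under every scheduler.

*Proof.* Apply Lemma 2.1 to $I-[\![P]\!]^*_\sigma(B)$. It shows that the triple is valid if and only if $\mathrm{tr}(B[\![P]\!]_\sigma(A))=\mathrm{tr}\,A$ for every $\sigma$. Since
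$$\mathrm{tr}(B[\![P]\!]_\sigma(A))\le\mathrm{tr}\,[\![P]\!]_\sigma(A)\le\mathrm{tr}\,A,$$
validity means that both inequalities are always equalities. Every history is compatible with some scheduler, so the first equality for all $\sigma$ is equivalent to (1). We show that the second is equivalent to (2).

Suppose that (2) fails for $\ell$ and $W$, and let $\Pi$ project onto $\ker W$. Some history $h$ ending in $\ell$ has $\mathrm{tr}(\Pi\mathcal E_h(A))>0$. Choose a scheduler that is compatible with $h$ and then continues as in Lemma 3.3. It satisfies
$$\mathrm{tr}\,A-\mathrm{tr}\,[\![P]\!]_\sigma(A)\ge\mathrm{tr}(\Pi\mathcal E_h(A))>0.$$

Suppose that (2) holds. Then $\mathrm{tr}(W\tau)\ge\delta\,\mathrm{tr}\,\tau$ for all $W\in\mathcal W_N(\ell)$ and all positive $\tau$ supported in $R_\ell$. So, after any history and under any scheduler, the program terminates within $N$ further steps with conditional probability at least $\delta$. This gives the second equality and the bound on the running time. ∎

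## 4. Ackermann-Hardness

For a sequential program, each $\mathcal W_n(\ell)$ is a singleton and $N\le d|L|$. We now show that a second component makes the Ackermannian bound unavoidable.

### 4.1 A Qubit as a Memory

Consider the unitary operators
$$
U_0=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix},\qquad U_1=\frac15\begin{pmatrix}3&4\mathbf i\\4\mathbf i&3\end{pmatrix}.
$$
The next lemma is a variant of an estimate in [1].

**Lemma 4.1.** Let $g$ be a product of $t\ge1$ factors from $U_0^{\pm1},U_1^{\pm1}$ in which no factor is adjacent to its inverse. Then $|\langle1|g|0\rangle|^2\ge25^{-t}$.

*Proof.* The matrix $5^tg$ has entries in $\mathbb Z[\mathbf i]$, so it suffices to show that its lower left entry is nonzero. Apply the ring homomorphism $\mathbb Z[\mathbf i]\to\mathbb F_5$ with $\mathbf i\mapsto2$. It sends $5U_0,\ 5U_0^{-1},\ 5U_1,\ 5U_1^{-1}$ to
$$J_c=3\begin{pmatrix}1\\c\end{pmatrix}\begin{pmatrix}1&c^{-1}\end{pmatrix}\qquad\text{with }c=3,\ 2,\ 1,\ 4,\text{ respectively.}$$
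The lower left entry of $J_{c_1}\cdots J_{c_t}$ is $3^tc_1\prod_{j<t}(1+c_{j+1}/c_j)$. A factor vanishes only if $c_{j+1}=-c_j$, that is, only at a pair of adjacent inverses. ∎

In particular, a qubit can store an integer $n$ as $U_0^n|0\rangle$. We write $\mathrm{check}(x)$ for the instruction that measures $x$ in the computational basis and halts the program on outcome $1$. It never halts if $n=0$. Otherwise it halts with probability at least $25^{-|n|}$.

### 4.2 Choice by Interleaving

A *choice program* is a quantum **while**-program over qubits, started in $|0\cdots0\rangle$, with an additional statement $S_0\sqcap S_1$. A *strategy* resolves each such choice as a function of the history.

Classical variables of finite range and fair coins can be implemented with initialisation, the gates $X$ and $H$, and the computational basis measurement $M$. With a classical program counter, any finite flowchart becomes a single loop. We therefore use jumps, **halt** and **diverge** freely.

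Given a choice program $S$, take a fresh qubit $b$. Obtain $\widehat S$ by replacing every $S_0\sqcap S_1$ with
$$b:=|0\rangle;\ b:=X[b];\ \mathbf{if}\ M[b]=0\to S_0\ \square\ 1\to S_1\ \mathbf{fi}.$$
Let $\mathit{Init}$ initialise all variables, and put
$$
D\equiv\mathbf{while}\ M[b]=1\ \mathbf{do}\ b:=|0\rangle\ \mathbf{od},\qquad S^{\|}\equiv\mathit{Init};\ (\widehat S\,\|\,D);\ \mathit{Init}.
$$

**Lemma 4.2.** On any input of trace one, the outputs of $S^\|$ are exactly the operators $t\,|0\cdots0\rangle\langle0\cdots0|$, where $t$ is the termination probability of $S$ under some strategy.

*Proof.* Given a strategy, schedule $\widehat S$ alone. Whenever branch $0$ is wanted, insert one iteration of $D$ just before $\widehat S$ measures $b$. When $\widehat S$ finishes, run $D$ to completion.

Conversely, fix a scheduler. After $\mathit{Init}$, the qubit $b$ is always in a basis state. So the branch taken at each choice is a function of the earlier outcomes of $S$, and this function is a strategy. The component $D$ cannot take more than three consecutive steps. Hence $\widehat S$ is never starved, and the composition terminates if and only if $\widehat S$ does. ∎

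### 4.3 The Completeness Theorem

A *reset machine* has finitely many control states, finitely many counters over $\mathbb N$, and a finite set $\Delta$ of transitions $(p,\mathit{op},p')$. The operation $\mathit{op}$ increments a counter, resets it to zero, or decrements it. A decrement is possible only if the counter is positive.

**Theorem 4.1** (Schnoebelen [19]; see also [18]). It is Ackermann-hard to decide whether a reset machine, started in a state $p_0$ with all counters zero, can reach a given control state $p_f\neq p_0$.

This is the control-state form of coverability for Petri nets with reset arcs.

**Theorem 4.2** (Ackermann-Completeness). Termination, total correctness with a projective precondition, and approximate total correctness are Ackermann-complete. It is already Ackermann-hard to distinguish the following two cases, for programs with two components and only single-qubit gates and measurements:

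1. on every input, every scheduler terminates with probability $1$;
2. on every input, some scheduler terminates with probability $0$.

*Proof.* Theorems 3.2 and 3.3, with Lemma 3.2, give the upper bounds. For the lower bound, take a reset machine. The choice program $S$ below has a qubit $x_j$ for each counter and a classical variable $\mathit{pc}$, initially $p_0$. The command *Restart* sets $\mathit{pc}$ to $p_0$ and initialises every $x_j$. The draw uses fresh fair coins and gives each value with probability at least $c=1/(2|\Delta|+2)$.

```
repeat forever
  draw τ from Δ ∪ {⊥}
  if τ = ⊥, or τ does not start at pc, then Restart
  else, with τ = (pc, op, p'):
    op = increment j:    x_j := U_0[x_j];  pc := p'
    op = reset j:        x_j := |0⟩;       pc := p'
    op = decrement j:    ( x_j := U_0⁻¹[x_j];  pc := p' )     "allow"
                       ⊓ ( check(x_j);  Restart )             "object"
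  if pc = p_f then halt
```

At the start of each iteration, $x_j$ is in state $U_0^{n_j}|0\rangle$ for an integer $n_j$ determined by the history.

**Case 1: $p_f$ is reachable.** Fix a run $\tau_1,\dots,\tau_t$ that reaches it, and fix any strategy. From the start of any iteration, the program draws $\bot$ and restarts with probability at least $c$.

Suppose that, since a restart, it has drawn and executed exactly $\tau_1,\dots,\tau_i$. We claim that it halts within $t-i$ further iterations with probability at least $c^{t-i}25^{-t}$. This is clear for $i=t$. For $i<t$, it draws $\tau_{i+1}$ with probability at least $c$. If that transition is executed, we use downward induction. Otherwise the strategy objects to a decrement that is legal in the fixed run. The counter then has a value between $1$ and $t$, and by Lemma 4.1 the check halts with probability at least $25^{-t}$. This proves the claim.

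So every block of $t+1$ iterations halts with conditional probability at least $c^{t+1}25^{-t}$. Hence $S$ terminates with probability $1$.

**Case 2: $p_f$ is unreachable.** Let the strategy object exactly when $n_j=0$. Then no check halts. The values $(\mathit{pc},n_1,n_2,\dots)$ always form a reachable configuration of the machine, so $\mathit{pc}$ never equals $p_f$. Hence $S$ terminates with probability $0$.

Lemma 4.2 transfers both conclusions to $S^\|$. In Case 1 the triple $\{I\}S^\|\{I\}$ is valid. In Case 2 the triple $\{(1-\epsilon)I\}S^\|\{I\}$ is invalid for every $\epsilon<1$. ∎

**Remark 4.1.** These programs never create entanglement. The proof needs only that $\langle1|U_0^n|0\rangle\ne0$ for all $n\geq1$. The gate $THTH$ also has this property, because it rotates the Bloch sphere by an irrational multiple of $\pi$ about an axis other than the $z$-axis [17, §4.5.3]. So the theorem holds for the gate set $\{H,T\}$.

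**Corollary 4.1.**

1. Suppose that a sound proof system derives every valid total correctness formula $\{I\}P\{I\}$ and has a primitive recursive proof checker. Then no primitive recursive function of the size of $P$ bounds the size of the shortest proof.
2. The worst-case expected running time of a terminating program is finite. No primitive recursive function of the size of the program bounds it.

*Proof.* In (1), such a bound would let us decide termination in primitive recursive time by exhaustive search.

In (2), finiteness follows from Theorem 3.3. Suppose that $f$ were such a bound, and take a program of size $n$ from Theorem 4.2 with $B=I$. By Markov's inequality, $w_{2f(n)}(\ell_0,\rho)\ge1/2$ in Case 1 for every $\rho$ of trace one. In Case 2 this value is $0$. Computing it would separate the two cases in primitive recursive time. ∎

## 5. Oblivious Schedulers

The scheduler in Theorem 4.2 must see the coins. We now consider the model in which it sees nothing.

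**Definition 5.1** (Oblivious Program [15]). An oblivious program consists of trace-preserving super-operators $\mathcal E_1,\dots,\mathcal E_m$ and a measurement $\{M_0,M_1\}$. A schedule is an infinite word over $\{1,\dots,m\}$. At a letter $a$, the program performs the measurement. It terminates on outcome $0$ and applies $\mathcal E_a$ on outcome $1$. We write $t(\rho)$ for the infimum, over all schedules, of the termination probability from a density operator $\rho$.

**Theorem 5.1** (Tower-Completeness). Deciding whether $t(\rho)=1$ is Tower-complete, and $t(\rho)$ can be approximated within the same time bound. It is Tower-hard to distinguish $t(\rho)=1$ from $t(\rho)=0$, even when $m=2$, the measurement is projective and all entries lie in $\mathbb Q(\mathbf i)$.

*Proof.* The lower bound is proved in Appendix B. For the upper bound, view the program as a control graph with one nonterminal location, and take $B=I$. Then $t(\rho)=w(\ell_0,\rho)$. The equality $t(\rho)=1$ is total correctness with the projector onto $\mathrm{supp}\,\rho$ as precondition. By Theorems 3.2 and 3.3, it suffices to bound $N$.

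Put $\mathcal T_a(\rho)=\mathcal E_a(M_1\rho M_1^\dagger)$, and let $\mathcal T_u$ be the composition along a word $u$. Say that $\rho$ *survives* $u$ if $\mathrm{tr}\,\mathcal T_u(\rho)=\mathrm{tr}\,\rho$. This means that $\rho$ is supported in
$$V_u=\ker(I-\mathcal T_u^*(I)).$$
A state $\rho$ survives $uv$ if and only if it survives $u$ and $\mathcal T_u(\rho)$ survives $v$. Hence $V_{uv}\subseteq V_u$. If $V_{uvu}=V_u$ and $\rho$ survives $u$, then $\rho$ survives $uv$ and $\mathcal T_{uv}(\rho)$ again survives $u$. In that case $\rho$ survives every power of $uv$.

Let $z_0=1$ and $z_{j+1}=z_j(m^{z_j}+1)$. Every word of length $z_j$ has a factor $u_j$ built from a letter $u_0$ by steps of the form $u_{i+1}=u_iv_iu_i$. This follows by induction, since a word of length $z_{j+1}$ contains two equal disjoint blocks of length $z_j$.

Suppose that $\rho$ survives a word of length $z_{d+1}$, and write a prefix of that word as $p\,u_{d+1}$. Two consecutive members of the chain $V_{u_0}\supseteq\dots\supseteq V_{u_{d+1}}$ coincide, say $V_{u_i}=V_{u_{i+1}}$. Since $u_i$ is a prefix of $u_{d+1}$, the state $\rho$ survives $p(u_iv_i)^n$ for every $n$.

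Thus $Z_{z_{d+1}}\subseteq Z_n$ for every $n$, so $N\le z_{d+1}$. This is bounded by a tower of exponentials of height $O(d+m)$. ∎

**Remark 5.1.** An exponential time bound for deciding $t(\rho)=1$ is stated in [11]. By Theorem 5.1 and the time hierarchy theorem, no elementary bound holds. This does not affect the results of [11] on universal termination, which is a different problem.

## 6. Undecidable Verification Problems

Theorem 3.2 allows an error, concerns total correctness, and quantifies over all schedulers. We show that each of these three features is needed.

**Theorem 6.1** (Exact and Partial Correctness). The following hold already for programs with two components.

1. Total correctness is $\Pi^0_1$-complete. Hardness holds for triples $\{\frac12I\}P\{I\}$.
2. Partial correctness is $\Pi^0_1$-complete.
3. For every fixed $\epsilon\in(0,1)$, approximate correctness is undecidable for both $\models_{par}$ and $\models_{max}$.

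*Proof.* See Appendix C. ∎

Part (3) is the counterpart, for this language, of the uncomputability of largest reachability probabilities [8, 24].

**Definition 6.1** (Fair Termination). An infinite run is *fair* if every component index is infinitely often either chosen or unavailable. A program *terminates fairly* if, for every input and every scheduler, the set of fair infinite runs has probability $0$.

**Theorem 6.2** (Fair Termination). Fair termination is $\Sigma^0_2$-complete. Hardness holds for programs with three components.

*Proof.* See Appendix D. ∎

So the decision procedure of Hart, Sharir and Pnueli [12] has no extension to parallel quantum programs.

## 7. Conclusion

Total correctness of finite-dimensional parallel quantum programs can be checked to any precision without invariants or ranking functions from the user. The cost is Ackermannian, and Corollary 4.1 shows that no complete proof system with primitive recursive proof checking brings it down to a primitive recursive bound. Three questions remain.

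***1. Fixed Dimension***: Our upper bound lies at level $d+O(1)$ of the fast-growing hierarchy, while the reduction spends a whole qubit on each counter. What is the exact level for a fixed number of qubits?

***2. Fairness with Two Components***: The proof of Theorem 6.2 uses one component to make choices and another to enforce fairness, besides the main one. Is fair termination decidable for two components?

***3. Noise***: The lower bounds depend on exact gates and on very small probabilities. Which noise models give an elementary bound on $N/\delta$ without making termination trivial?

## References

[1] A. Ambainis and J. Watrous. Two-way finite automata with quantum and classical states. *Theoret. Comput. Sci.* 287, 2002.

[2] C. Baier, N. Bertrand and M. Größer. On decision problems for probabilistic Büchi automata. *FoSSaCS*, 2008.

[3] J. Barry, D. T. Barry and S. Aaronson. Quantum partially observable Markov decision processes. *Phys. Rev. A* 90, 2014.

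[4] M. Benedikt, T. Duff, A. Sharad and J. Worrell. Polynomial automata: zeroness and applications. *LICS*, 2017.

[5] R. Chadha, A. P. Sistla and M. Viswanathan. Power of randomization in automata on infinite strings. *Log. Methods Comput. Sci.* 7(3), 2011.

[6] K. Chatterjee, L. Doyen and T. A. Henzinger. Qualitative analysis of partially-observable Markov decision processes. *MFCS*, 2010.

[7] K. Chatterjee, R. Saona and B. Ziliotto. Finite-memory strategies in POMDPs with long-run average objectives. *Math. Oper. Res.* 47, 2022.

[8] A. Condon and R. J. Lipton. On the complexity of space bounded interactive proofs. *FOCS*, 1989.

[9] Y. Feng and Y. Xu. Verification of nondeterministic quantum programs. *ASPLOS*, 2023.

[10] D. Figueira, S. Figueira, S. Schmitz and Ph. Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's Lemma. *LICS*, 2011.

[11] J. Fu, H. Jiang, M. Xu, Y. Deng and Z.-B. Li. Algorithmic analysis of termination problems for nondeterministic quantum programs. arXiv:2402.15827. Journal version: Termination and universal termination problems for nondeterministic quantum programs, *ACM Trans. Softw. Eng. Methodol.*, 2024, doi:10.1145/3691632.

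[12] S. Hart, M. Sharir and A. Pnueli. Termination of probabilistic concurrent programs. *ACM Trans. Program. Lang. Syst.* 5, 1983.

[13] J. C. Lagarias and Y. Wang. The finiteness conjecture for the generalized spectral radius of a set of matrices. *Linear Algebra Appl.* 214, 1995.

[14] Y. Li and M. Ying. Algorithmic analysis of termination problems for quantum programs. *POPL*, 2018.

[15] Y. Li, N. Yu and M. Ying. Termination of nondeterministic quantum programs. *Acta Informatica* 51, 2014.

[16] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[17] M. A. Nielsen and I. L. Chuang. *Quantum Computation and Quantum Information*. Cambridge University Press, 2000.

[18] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8(1), 2016.

[19] Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. *MFCS*, 2010.

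[20] L. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.

[21] M. Ying. Floyd–Hoare logic for quantum programs. *ACM Trans. Program. Lang. Syst.* 33(6), 2011.

[22] M. Ying. Reasoning about shared-qubit concurrency in quantum computing. arXiv:2611.04274, 2026.

[23] M. Ying, L. Zhou and Y. Li. Reasoning about parallel quantum programs. arXiv:1810.11334.

[24] S. Ying and M. Ying. Reachability analysis of quantum Markov decision processes. *Inform. Comput.* 263, 2018.

[25] N. Yu and M. Ying. Reachability and termination analysis of concurrent quantum programs. *CONCUR*, 2012.

## Appendix A. Proof of Lemma 3.2

Let $r_n=(c_d,\dots,c_1)\in\mathbb N^d$, where $c_j$ counts the pairs $(\ell,V)\in\mathcal K_n$ with $\dim V=j$. We order $\mathbb N^d$ lexicographically.

**Claim A.1.** If $Z_{n+1}\ne Z_n$, then $r_{n+1}<r_n$.

*Proof.* Let $j$ be the largest dimension in which $\mathcal K_n$ and $\mathcal K_{n+1}$ differ. Take $(\ell,V)\in\mathcal K_{n+1}$ of dimension $j$. Since $Z_{n+1}\subseteq Z_n$, we have $V\subseteq V'$ for some $(\ell,V')\in\mathcal K_n$. If $\dim V'>j$, then $(\ell,V')\in\mathcal K_{n+1}$, which contradicts the maximality of $V$. So $V=V'$. Thus, in dimension $j$, the set $\mathcal K_{n+1}$ is a proper subset of $\mathcal K_n$. ∎

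The lexicographic order is well-founded, so $N$ exists. By (1), $Z_n=Z_N$ for all $n\ge N$. Hence $w=\lim_nw_n$ vanishes on $Z_N$.

It remains to bound $N$. The numbers $a_n=\sum_\ell|\mathcal W_n(\ell)|$ satisfy $a_0\le s$ and $a_{n+1}\le s^2a_n^s$. For $x\ge2$ we have $x^{x+2}\le 2^{2^{x+1}}\le F_3(x)$. So $a_n\le F_3^n(s)$, and the same bound holds for every entry of $r_n$.

**Claim A.2.** Suppose that $y_0>\dots>y_{t-1}$ in $\mathbb N^j$, and that every entry of $y_n$ is at most $F_3^n(x)$. Then $F_3^t(x)\le F_{j+3}(x)$.

*Proof.* We use induction on $j$. For $j=0$ we have $t\le1$.

A sequence in $\mathbb N^{j+1}$ splits into at most $x+1$ blocks on which the first coordinate is constant. Consider a block with indices $n,\dots,n'-1$. Delete the first coordinate and apply the induction hypothesis with $F_3^n(x)$ in place of $x$. This gives
$$F_3^{n'}(x)\le F_{j+3}(F_3^n(x)).$$
The function $F_{j+3}$ is monotone and satisfies $F_{j+3}(y)\geq y$. Composing over the blocks therefore yields $F_3^t(x)\le F_{j+3}^{x+1}(x)=F_{j+4}(x)$. ∎

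Apply Claim A.2 to $r_0>\dots>r_N$. We obtain $N\le F_3^{N+1}(s)\le F_{d+3}(s)$. ∎

## Appendix B. Proof of the Lower Bound in Theorem 5.1

Let $n_0=1$ and $n_{j+1}=2^{n_j}$. The following problem is Tower-hard by the definition of the class. We are given a deterministic one-tape Turing machine and a number $k$ in unary. The machine starts on a blank tape of $n_k$ cells, and halting configurations are their own successors. Is its configuration after $n_k$ steps accepting?

Encode configurations as words of length $n_k$ over an alphabet $\Gamma=\{0,1\}^\beta$. Fix two letters of $\Gamma$ to serve as the binary digits $\mathtt 0$ and $\mathtt 1$.

**Stacks.** For $v\in\Gamma^*$, let $U(v)$ be the product of the operators $U_0,U_1$ spelled by the bits of $v$. The instruction $\mathrm{push}(x,a)$ applies $U(a)$ to the qubit $x$, and $\mathrm{pop}(x,a)$ applies $U(a)^{-1}$.

The *content* of $x$ is the freely reduced product of the gates applied to it since it was last initialised or last passed a check. The state of $x$ is its content applied to $|0\rangle$. We say that $x$ *holds* $v$ if its content is $U(v)$. If $x$ holds $v$ and the letters of $v'$ are popped in order, the content becomes $U(v')^{-1}U(v)$. This product reduces to the empty one if and only if $v'=v$.

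**Macros.** Let $\mathcal A$ range over deterministic finite automata that read pairs of letters. We define three macros. Each occurrence of a macro has fresh variables, apart from the parameter $x$ of Fill and Sweep and the variables of the body $S$. The instruction "choose" is implemented with $\sqcap$.

```
Fill_j(x)     ≡  x := |0⟩;  Loop_j[ push(x,0) ]

Sweep_j(x,𝒜)  ≡  y := |0⟩;  put 𝒜 in its initial state;
                 Loop_j[ choose a,a';  pop(x,a);  push(y,a');  feed (a,a') to 𝒜 ];
                 check(x);  halt unless 𝒜 accepts;
                 Loop_j[ choose a;  pop(y,a);  push(x,a) ];
                 check(y)

Loop_0[S]     ≡  S

Loop_{j+1}[S] ≡  Fill_j(x);
                 repeat  S;  Sweep_j(x,Inc)  until Inc ended with a carry
```

The automaton Inc accepts the pairs $(v,v')$ of binary numerals, least significant digit first, with $v'=v+1\bmod 2^{|v|}$. Its last state records the outgoing carry. The main program is

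```
repeat forever
  Fill_k(z);  Sweep_k(z,First);  Loop_k[ Sweep_k(z,Next) ];  Sweep_k(z,Last)
```

The automaton First accepts $(v,v')$ when $v'$ is the initial configuration. Next accepts when $v'$ is the successor of $v$. Last accepts when $v=v'$ is accepting. Each level of Loop uses three copies of the previous level, so the program has size exponential in $k$.

Put $\kappa=2\beta n_k$. Call a check *risky* if the content of its qubit is nonempty and has length at most $\kappa$. By Lemma 4.1, a risky check halts with conditional probability at least $25^{-\kappa}$.

**Claim B.1.** In a segment of a run that has no risky checks, the following hold for all $j\le k$.

1. Every complete execution of $\mathrm{Loop}_j[S]$ executes $S$ exactly $n_j$ times.
2. After a complete execution of $\mathrm{Sweep}_j(x,\mathcal A)$, the qubit $x$ holds a word $v'$ of length $n_j$. If it held a word $v$ of length $n_j$ before, then $\mathcal A$ accepts $(v,v')$.

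*Proof.* Part (1) is trivial for $j=0$.

Assume (1) for $j$. In a sweep, $n_j$ letters are pushed on $y$ and then $n_j$ letters are popped. So the content at $\mathrm{check}(y)$ has length at most $\kappa$, and is therefore empty. Also, $\mathrm{check}(x)$ leaves $x$ empty. Hence $x$ finally holds the word $v'$ formed by the letters $a'$. If $x$ first held a word $v$ of length $n_j$, the same reasoning at $\mathrm{check}(x)$ shows that the letters $a$ spell $v$. This proves (2) for $j$.

Given (1) and (2) for $j$, the qubit $x$ in $\mathrm{Loop}_{j+1}$ counts from $0$ to $2^{n_j}-1$ and then overflows. This proves (1) for $j+1$. ∎

**Case 1: the machine accepts.** Let the strategy always pop the top letter, and always choose the word $v'$ that the automaton requires. Every check then finds an empty content, and every sweep is accepted. The program follows a single infinite run with probability $1$.

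**Case 2: the machine does not accept.** We show that every infinite run has infinitely many risky checks. Suppose that some suffix has none. Among the loops that are iterated infinitely often, take an outermost one. From some point on, the run never leaves this loop.

If it is the main loop, Claim B.1 applies to a complete iteration within the suffix and shows that the machine accepts. This is a contradiction.

Otherwise it is the **repeat** loop of some $\mathrm{Loop}_{j+1}$. After one complete iteration within the suffix, its qubit $x$ holds a word of length $n_j$. Each later iteration increments this word. So the loop exits within $2^{n_j}$ more iterations, which is again a contradiction.

Under any strategy, the probability of passing $n$ risky checks is at most $(1-25^{-\kappa})^n$. So the program terminates with probability $1$.

**Conversion to an oblivious program.** Add a register $\mathbb C^L$ that holds the location of the choice program. For $a\in\{0,1\}$, let $\mathcal E_a$ measure this register, execute one step and write the successor location, summing over the outcomes. At a choice it takes branch $a$, and at $\downarrow$ it executes no step. Let
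$$M_0=|{\downarrow}\rangle\langle{\downarrow}|\otimes I,\qquad M_1=I-M_0,$$
and let $\rho$ be the pure state $|\ell_0\rangle|0\cdots0\rangle$. No coins were used, so all entries lie in $\mathbb Q(\mathbf i)$. The construction takes elementary time.

The single run of Case 1 is produced by a schedule, so $t(\rho)=0$ in that case. Every schedule defines a strategy, so $t(\rho)=1$ in Case 2. ∎

## Appendix C. Proof of Theorem 6.1

### C.1 Simulating a Counter Machine

Take a deterministic two-counter machine that runs forever from zero counters and has a marked control state. Let $\nu\in\mathbb N\cup\{\infty\}$ be its number of visits to that state. Such machines simulate Turing machines [16]. So deciding $\nu\ge1$ is $\Sigma^0_1$-hard, and deciding $\nu=\infty$ is $\Pi^0_2$-hard.

We first pass to a nondeterministic machine with integer counters and an auxiliary counter $y$. Its instructions are increments, decrements, choices, and assertions that a counter is zero. Replace "if $x=0$ go to $p$, else decrement $x$ and go to $p'$" by a choice between two blocks:

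```
assert x = 0;  go to p

x--;  any number of times (x--; y++);  assert x = 0;
      any number of times (x++; y--);  assert y = 0;  go to p'
```

A run whose assertions are all true follows the original computation. Every finite part of that computation is followed by such a run.

A *hidden bit* is a qubit in a state $\mathrm{diag}(1-p,p)$, and $p$ is its *weight*. To *halve* it, use two scratch qubits in state $|0\rangle$. Apply $H$ to the first, and use a Toffoli gate to write its conjunction with the hidden bit into the second. Swap the second with the hidden bit, and initialise both scratch qubits. This replaces $p$ by $p/2$ and produces no measurement outcome.

Fix $\eta=2^{-e}$ with $e\ge1$. An *attempt* is the following choice program. It ends as *won*, *caught* or *void*.

- Initialise the counter qubits. Prepare a hidden bit $u$ of weight $\eta$ and a hidden bit $r$ of weight $1$.
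- Run the nondeterministic machine, storing a counter value $n$ as $U_0^n|0\rangle$.
- Before each instruction, toss a fair coin and end as *void* on tails. On heads, halve $u$ five times.
- At an assertion, measure the counter qubit and end as *caught* on outcome $1$.
- At a visit to the marked state, halve $r$. The strategy then either continues or *claims*. A claim measures $u$, and ends as *won* on outcome $1$ and as *void* on outcome $0$.

**Lemma C.1.**

1. Under every strategy, an attempt ends with probability $1$.
2. For every integer $j$ with $1\le j\le\nu$, some strategy is never caught, wins with positive probability, and leaves $r$ with weight $2^{-j}$ whenever it wins.
3. Under every strategy, $\Pr(\text{won after a false assertion})\le\eta\Pr(\text{caught})$.

*Proof.* The coins give (1). For (2), make only true assertions and claim at the $j$-th visit.

For (3), condition on a history that ends just before the measurement of the first false assertion. Let this be the $t$-th instruction. The counter is nonzero and has absolute value at most $t$. By Lemma 4.1, the attempt is caught with probability at least $25^{-t}$.

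Given any longer history that reaches a claim, $u$ is in a tensor product with the other variables and has weight at most $\eta\,32^{-t}$. So the attempt is won with conditional probability at most $\eta\,32^{-t}\le\eta\,25^{-t}$. Sum over the histories. ∎

### C.2 The Reductions

We describe choice programs $S$ and take $P\equiv S^\|$, using Lemma 4.2. If $\nu=0$, every win comes after a false assertion.

**Part (1).** By Theorem 3.1, a triple is totally correct if and only if
$$(1-(1-\delta)^k)A\sqsubseteq W\quad\text{for all }k\text{ and all }W\in\mathcal W_{kN}(\ell_0).$$
This is a $\Pi^0_1$ condition.

For hardness, let $S$ make one attempt. It diverges if the attempt is won and halts if it is caught. If the attempt is void, a fair coin decides between halting and diverging. The termination probability is
$$\tfrac12+\tfrac12\big(\Pr(\text{caught})-\Pr(\text{won})\big).$$
By Lemma C.1, this is at least $\frac12$ for every strategy if and only if $\nu=0$.

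**Parts (2) and (3).** Compute the sets $\mathcal W_n$ for the postcondition $I-B$. Partial correctness holds if and only if $A\sqsubseteq I-W$ for all $n$ and all $W\in\mathcal W_n(\ell_0)$. This is a $\Pi^0_1$ condition.

For hardness, let $S$ repeat attempts while they are void. It halts after a win and diverges after being caught.

If $\nu\ge1$, repeating the strategy of Lemma C.1(2) terminates with probability $1$. Then $\models_{max}\{I\}P\{I\}$ holds, and $\models_{par}\{\lambda I\}P\{0\}$ fails for every $\lambda>0$.

If $\nu=0$, sum Lemma C.1(3) over the attempts. Every strategy then terminates with probability at most $\eta$. So $\models_{par}\{(1-\eta)I\}P\{0\}$ holds, and $\models_{max}\{\lambda I\}P\{I\}$ fails for every $\lambda>\eta$.

Choosing $\eta<1-\epsilon$ proves both parts. ∎

## Appendix D. Proof of Theorem 6.2

### D.1 Hardness

We use the attempts of Appendix C and two further classical bits $o$ and $\mathit{stop}$, both initially $0$. Let $S$ be the choice program

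```
repeat forever
  if stop = 1 then halt
  make an attempt
  if it is caught then halt
  if it is won then  { check(r);  o := 1;  (skip ⊓ skip);  o := 0 }
```

Put
$$G\equiv\mathbf{while}\ M[o]=1\ \mathbf{do}\ \mathbf{skip}\ \mathbf{od};\ \mathit{stop}:=X[\mathit{stop}],\qquad P\equiv\mathit{Init};\ (\widehat S\,\|\,D\,\|\,G).$$
We show that $P$ terminates fairly if and only if $\nu<\infty$.

**Case 1: $\nu=\infty$.** The scheduler works in phases $j=2,3,\dots$. In phase $j$ it repeats the strategy of Lemma C.1(2) until an attempt is won, which happens with probability $1$. The program then halts with probability $2^{-j}$.

If it does not halt, the scheduler lets $G$ perform one iteration while $o=1$. It also resolves $\mathbf{skip}\sqcap\mathbf{skip}$ by an iteration of $D$. So all three components move in every completed phase. The run is infinite and fair with probability at least $1-\sum_{j\ge2}2^{-j}=\frac12$.

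**Case 2: $\nu<\infty$.** Fix a scheduler. While $o=0$, the components $D$ and $G$ can take only boundedly many steps between two steps of $\widehat S$. So every attempt, together with the check that may follow it, is completed with probability $1$.

A win without a false assertion leaves $r$ with weight at least $2^{-\nu}$. With Lemma C.1(3), this gives, for each attempt,
$$\Pr(\text{won})\le2^\nu\Pr(\text{caught, or halted by the following check of }r).$$
The program halts at most once. So the expected number of wins is at most $2^\nu$, and almost every run has finitely many wins.

Suppose that a fair infinite run has finitely many wins and completes all its attempts. In this run $\widehat S$ does not halt, since otherwise $o=0$ and the other two components would finish. By fairness, $\widehat S$ moves infinitely often, so eventually $o=0$ forever. By fairness again, $G$ finishes and sets $\mathit{stop}$. Then $\widehat S$ halts, which is a contradiction. Hence the fair infinite runs have probability $0$.

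### D.2 Membership

Let $n$ be the largest number of components in a parallel composition of $P$, with $n=1$ if there is none. Extend each location with a pointer $j\in\{1,\dots,n\}$. Call a step a *tick* if move $j$ is chosen or is unavailable. A tick advances the pointer cyclically. The fair infinite runs are exactly the runs with infinitely many ticks.

Every density operator satisfies $\rho\sqsubseteq I$, so it suffices to consider the input $I/d$. A *configuration* is an extended location together with a density operator of trace one. The configurations form a compact space $C$. A configuration is *reachable* if it is the normalised result of a history of positive probability from $I/d$.

For $f:C\to[0,1]$, let $(\Psi f)(c)$ be the supremum, over schedulers started in $c$, of the expected value of $f$ just after the first tick. Runs without a tick contribute $0$. There are only countably many histories, so nearly optimal schedulers can be concatenated. Hence $v_k=\Psi^k1$ is the supremum of the probability of at least $k$ ticks.

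At each location, $v_k$ is a supremum of functions $\rho\mapsto\mathrm{tr}(Y\rho)$ with $0\sqsubseteq Y\sqsubseteq I$. It is therefore $1$-Lipschitz in the trace norm. The $v_k$ decrease to a $1$-Lipschitz function $v$, and the convergence is uniform by Dini's theorem. Since $\Psi$ is nonexpansive in the supremum norm, $\Psi v=v$.

**Claim D.1.** The program fails to terminate fairly if and only if, for every $k$, some reachable configuration $c$ has $v_k(c)>\frac12$.

*Proof.* Suppose that some scheduler produces infinitely many ticks with positive probability. By Lévy's zero-one law, the conditional probability of this event exceeds $\frac12$ after some history of positive probability. The configuration reached by that history works for every $k$.

Conversely, suppose that the condition holds. By uniform convergence, some reachable $c$ has $v(c)>\frac14$. Let the scheduler reach $c$ with positive probability. After the $k$-th tick from there, for $k=0,1,\dots$, let it follow a scheduler that attains $\Psi v=v$ at the current configuration to within $2^{-k-4}$.

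The total loss is at most $\frac18$. So, conditionally on reaching $c$, the expected value of $v$ after any number of ticks exceeds $\frac18$. Since $v\le1$, the conditional probability of at least $k$ ticks exceeds $\frac18$ for every $k$. Infinitely many ticks therefore occur with positive probability. ∎

For a given $k$, the condition in Claim D.1 is witnessed by a finite history and a finite part of a scheduler. Such a witness can be checked by exact arithmetic. So failure of fair termination is in $\Pi^0_2$, and fair termination is in $\Sigma^0_2$. ∎
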